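\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\lh}{{\mathcal L}({\mathcal H})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Bishop's property for weighted shifts]{ON BISHOP'S PROPERTY $(\beta)$ FOR WEIGHTED SHIFT OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Bourhim's theorem on unilateral and bilateral weighted shifts with Bishop's property $(\beta)$ directly from the definition of that property, by means of one inequality between three terms of an orbit.
\end{abstract}

\maketitle

\section{Introduction}

The products of consecutive weights of a weighted shift have several natural growth rates: upper and lower, pointwise and uniform. In general these are distinct. A. Bourhim \cite{bourhim} proved that Bishop's property $(\beta)$ makes all the rates at $+\infty$ equal to the spectral radius and, for a bilateral shift, all the rates at $-\infty$ equal to the distance from the origin to the spectrum. This is theorem 4.11 of \cite{bourhim}, with theorem 3.8 as its unilateral case. The principal results of that paper lead up to it, and we regard it as the main theorem. Our purpose is to give it a short elementary proof.

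In earlier work the equalities were obtained one at a time, by different methods. For a unilateral shift, \cite{bourhim} combines a theorem of T. L. Miller and V. G. Miller \cite{mm}, A. Atzmon's theorem on power regularity \cite{AA}, the implication from $(\beta)$ to Dunford's condition $(C)$, and a computation of local spectra by L. R. Williams' local functional calculus. The bilateral case needs, in addition, the stability of $(\beta)$ under inversion, the description of the approximate point spectrum \cite{rid,shi}, a result on rationally cyclic operators, and a theorem on inner local spectral radii due to Miller, Miller and M. M. Neumann \cite{mmn}. These three authors independently obtained the unilateral theorem and most of the bilateral equalities. The sequel \cite{opw} proves the Miller--Miller step directly, for operator weights, but returns to \cite{bourhim} for the full scalar statement.

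None of these results is used here. We test the definition of $(\beta)$ on a finite geometric sum and obtain an inequality between three terms of an orbit (lemma \ref{three}). All the equalities follow on dropping one term or another (lemma \ref{seq}). No distinction between invertible and non-invertible shifts is needed in the estimates. The test functions are truncated formal eigenvectors, a familiar device for finding approximate eigenvalues of shifts (compare W. C. Ridge \cite{rid}); the point is to regard them as analytic functions on an annulus. We also prove the partial converses given in \cite{bourhim} and, in an independent last section, its theorems on local spectra.

In what follows, $\h$ is a complex Hilbert space and $\lh$ is the algebra of bounded operators on it. For $T\in\lh$, with spectrum $\sigma(T)$ and spectral radius $r(T)$, put
$$m(T):=\inf_{\|x\|=1}\|Tx\|,\quad r_1(T):=\lim_{n\to+\infty}m(T^n)^{\frac1n},\quad q(T):=\min_{\lambda\in\sigma(T)}|\lambda|.$$
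The operator $T$ has {\it Bishop's property $(\beta)$} if, for every open $U\subset\C$ and all analytic functions $f_\nu:U\to\h$,
$$(T-\lambda)f_\nu(\lambda)\to0\quad\mbox{implies}\quad f_\nu(\lambda)\to0,$$
both limits being locally uniform on $U$. It has $(\beta)$ {\it at} $\lambda_0$ if this holds for all open subsets $U$ of some neighbourhood of $\lambda_0$. The points at which $(\beta)$ fails form a set $\sigma_\beta(T)$, which is empty exactly when $T$ has $(\beta)$.

The letter $S$ stands for a weighted shift, $Se_n=\omega_ne_{n+1}$, where $(e_n)_{n\in J}$ is an orthonormal basis of $\h$ and the weights $\omega_n$ are positive and bounded. The shift is {\it unilateral} if $J=\N=\{0,1,\dots\}$, and {\it bilateral} if $J=\Z$. Define $(\beta_n)_{n\in J}$ by $\beta_0=1$ and $\beta_{n+1}=\omega_n\beta_n$. Then $S^n(\beta_ke_k)=\beta_{n+k}e_{n+k}$, and so
\begin{equation}\label{norms}
\|S^n\|=\sup_{k\in J}\frac{\beta_{n+k}}{\beta_k},\qquad m(S^n)=\inf_{k\in J}\frac{\beta_{n+k}}{\beta_k}.
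\end{equation}

\section{Preliminaries}

The first two lemmas contain the substance of the main theorem. Nothing in this section depends on the Hilbert space structure.

\begin{lem}\label{three}
Assume that $T\in\lh$ has property $(\beta)$, and let $0<s<t$. There is a constant $C$ such that
$$\|T^jx\|\leq C\big(t^j\|x\|+s^{-k}\|T^{j+k}x\|\big)\qquad(x\in\h,\ j,k\geq0).$$
\end{lem}

\begin{proof}
Otherwise, for each $\nu\geq1$ there are $x$, $j$, $k$, depending on $\nu$, with
$$\|T^jx\|=1\quad\mbox{and}\quad t^j\|x\|+s^{-k}\|T^{j+k}x\|<1/\nu.$$
In particular $k\geq1$. On the annulus $U:=\{s<|\lambda|<t\}$, let
$$f_\nu(\lambda):=\sum_{i=0}^{j+k-1}\lambda^{j-1-i}\,T^ix.$$
By telescoping, $(T-\lambda)f_\nu(\lambda)=\lambda^{-k}T^{j+k}x-\lambda^jx$, which has norm less than $1/\nu$ throughout $U$. Hence $f_\nu\to0$ uniformly on the circle $|\lambda|=\frac{s+t}2$. But integration over this circle gives $\frac1{2\pi i}\oint f_\nu(\lambda)\,d\lambda=T^jx$, a unit vector. This is a contradiction.
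\end{proof}

Call a positive sequence $(\gamma_n)_{n\in J}$ {\it admissible} if for all $0<s<t$ there is a constant $C$ such that
\begin{equation}\label{star}
\gamma_m\leq C\big(t^{m-l}\gamma_l+s^{m-n}\gamma_n\big)\qquad(l\leq m\leq n\mbox{ in }J).
\end{equation}
Lemma \ref{three}, with $x=\beta_le_l$, $j=m-l$ and $k=n-m$, says that $(\beta_n)_{n\in J}$ is admissible whenever $S$ has property $(\beta)$.

\begin{lem}\label{seq}
Let $(\gamma_n)_{n\in J}$ be admissible, and let $b:=\liminf\limits_{n\to+\infty}\gamma_n^{1/n}\in[0,+\infty]$.
\begin{itemize}
\item[$(a)$] If $t>b$, there is $C$ such that $\gamma_{n+k}/\gamma_k\leq Ct^n$ for all $n\geq0$ and $k\in J$.
\item[$(b)$] If $0<s<b$, there is $c>0$ such that $\gamma_{n+k}/\gamma_k\geq cs^n$ for all $n,k\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
$(a)$ Choose $s\in(b,t)$. Then $s^{-n}\gamma_n\to0$ along a subsequence, and (\ref{star}) gives in the limit $\gamma_m\leq Ct^{m-l}\gamma_l$ for all $l\leq m$.

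$(b)$ Choose $t\in(s,b)$ and take $l=0$ in (\ref{star}). There is $N$ such that $Ct^m\gamma_0\leq\frac12\gamma_m$ for all $m\geq N$. Therefore
$$s^{-m}\gamma_m\leq2C\,s^{-n}\gamma_n\qquad(N\leq m\leq n).$$
Since $\inf_{n\geq0}s^{-n}\gamma_n>0$, a larger constant also covers $0\leq m<N$.
\end{proof}

The next lemma serves only for the converse statements. It is a slight variant of proposition 2.1 and lemma 2.5 of \cite{bourhim}.

\begin{lem}\label{below}
The set $\sigma_\beta(S)$ is invariant under rotations about the origin. It is disjoint from every open set $V$ such that $m(S-\lambda)>0$ for all $\lambda\in V\setminus\{0\}$.
\end{lem}

\begin{proof}
For $|\alpha|=1$, the unitary operator $e_n\mapsto\alpha^ne_n$ conjugates $S$ to $\alpha S$. Thus $\sigma_\beta(S)=\sigma_\beta(\alpha S)=\alpha\sigma_\beta(S)$.

Now let $(S-\lambda)f_\nu(\lambda)\to0$ locally uniformly on an open set $U\subset V$. Each point of $U$ is the centre of a closed disc in $U$ whose boundary avoids $0$. The continuous function $m(S-\lambda)$ has a positive minimum on that boundary. So $f_\nu\to0$ uniformly there, and hence on the disc by the maximum principle.
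\end{proof}

\section{Bishop's property $(\beta)$ for unilateral weighted shift operators}

Here $J=\N$. The following is theorem 3.8 of \cite{bourhim}.

\begin{thm}\label{uni}
If $S$ has property $(\beta)$, then $r_1(S)=r(S)$. In the other direction, if $r_1(S)=r(S)$, then $\sigma_\beta(S)$ is either empty or the circle $\{|\lambda|=r(S)\}$.
\end{thm}

\begin{proof}
If $S$ has $(\beta)$, apply lemma \ref{seq} to $(\beta_n)$. By (\ref{norms}), part $(a)$ gives $r(S)\leq b$ and part $(b)$ gives $b\leq r_1(S)$. As $r_1(S)\leq r(S)$, equality holds.

Suppose next that $r_1(S)=r(S)$. If $|\lambda|<r_1(S)$, then $m(S^n)>|\lambda|^n$ for some $n$. Thus $S^n-\lambda^n$ is bounded below, and so is its factor $S-\lambda$. If $|\lambda|>r(S)$, then $S-\lambda$ is invertible. Now apply lemma \ref{below} with $V=\{|\lambda|\neq r(S)\}$.
\end{proof}

\section{Bishop's property $(\beta)$ for bilateral weighted shift operators}

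Here $J=\Z$. With all limits taken as $n\to+\infty$, the growth rates are
\begin{align*}
r_1^-(S)&=\lim\Big[\inf_{k>0}\frac{\beta_{-k}}{\beta_{-n-k}}\Big]^{\frac1n},&
r_1^+(S)&=\lim\Big[\inf_{k\geq0}\frac{\beta_{n+k}}{\beta_k}\Big]^{\frac1n},\\
r_2^-(S)&=\liminf\beta_{-n}^{-1/n},& r_2^+(S)&=\liminf\beta_n^{1/n},\\
r_3^-(S)&=\limsup\beta_{-n}^{-1/n},& r_3^+(S)&=\limsup\beta_n^{1/n},\\
r^-(S)&=\lim\Big[\sup_{k>0}\frac{\beta_{-k}}{\beta_{-n-k}}\Big]^{\frac1n},&
r^+(S)&=\lim\Big[\sup_{k\geq0}\frac{\beta_{n+k}}{\beta_k}\Big]^{\frac1n}.
\end{align*}
From these definitions and (\ref{norms}) we have, for either sign,
\begin{equation}\label{chain}
r_1(S)\leq r_1^\pm(S)\leq r_2^\pm(S)\leq r_3^\pm(S)\leq r^\pm(S)\leq r(S).
\end{equation}
Moreover $q(S)=r_1(S)$. Indeed, $S$ has dense range, so either $m(S)=0$ and both numbers vanish, or $S$ is invertible and both equal $1/r(S^{-1})$.

\subsection{What does property $(\beta)$ require of the weights?}

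The main result is theorem 4.11 of \cite{bourhim}.

\begin{thm}\label{bil}
If $S$ has property $(\beta)$, then
\begin{equation}\label{minus}
q(S)=r_1^-(S)=r_2^-(S)=r_3^-(S)=r^-(S)
\end{equation}
and
\begin{equation}\label{plus}
r_1^+(S)=r_2^+(S)=r_3^+(S)=r^+(S)=r(S).
\end{equation}
\end{thm}

\begin{proof}
Apply lemma \ref{seq} to $(\beta_n)$, for which $b=r_2^+(S)$. Its two parts give $r(S)\leq b\leq r_1^+(S)$, and (\ref{plus}) follows from (\ref{chain}).

The reflected sequence $(\beta_{-n})$ is admissible too, because reflection only changes the pair $(s,t)$ in (\ref{star}) into $(1/t,1/s)$. For this sequence $b=1/r_3^-(S)$, where $1/0=+\infty$. The two parts of lemma \ref{seq}, with $1/\rho$ in place of $t$ and of $s$, now read
\begin{align*}
\beta_{-k}/\beta_{-n-k}&\geq C^{-1}\rho^n\quad(n\geq0,\ k\in\Z)&&\mbox{if }0<\rho<r_3^-(S),\\
\beta_{-k}/\beta_{-n-k}&\leq c^{-1}\rho^n\quad(n\geq0,\ k\geq0)&&\mbox{if }\rho>r_3^-(S).
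\end{align*}
Hence $r^-(S)\leq r_3^-(S)\leq r_1(S)=q(S)$, and (\ref{minus}) follows from (\ref{chain}).
\end{proof}

\subsection{Where can property $(\beta)$ still fail?}

The partial converse is theorem 4.13 of \cite{bourhim}, whose triangular decomposition of $S$ we borrow.

\begin{thm}
Assume $(\ref{minus})$ and $(\ref{plus})$.
\begin{itemize}
\item[$(a)$] If $S$ is not invertible, then $\sigma_\beta(S)$ is empty or the circle $\{|\lambda|=r(S)\}$.
\item[$(b)$] If $S$ is invertible, then $\sigma_\beta(S)$ is the union of none, one or both of the circles $\{|\lambda|=q(S)\}$ and $\{|\lambda|=r(S)\}$.
\end{itemize}
\end{thm}

\begin{proof}
In case $(a)$ we have $q(S)=0$. So in both cases lemma \ref{below} reduces the claim to showing that $S-\lambda$ is bounded below for $|\lambda|\notin\{q(S),r(S)\}$. We may assume that $q(S)<|\lambda|<r(S)$, since otherwise $S-\lambda$ is invertible.

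Let $P$ be the orthogonal projection onto the closed span of $\{e_n:n<0\}$, and suppose that $(S-\lambda)y_\nu\to0$. The compression $B:=PS_{|P\h}$ satisfies $PS=BP$ and $r(B)=r^-(S)<|\lambda|$. Hence
$$Py_\nu=(B-\lambda)^{-1}P(S-\lambda)y_\nu\to0,$$
and therefore $(S-\lambda)(1-P)y_\nu\to0$. The restriction $S^+$ of $S$ to $(1-P)\h$ is a unilateral shift with $r_1(S^+)=r_1^+(S)>|\lambda|$. As in the proof of theorem \ref{uni}, $S^+-\lambda$ is bounded below. Thus $(1-P)y_\nu\to0$ as well.
\end{proof}

\section{Local spectra and comments}

Local spectra played no role above, but their computation in \cite{bourhim} is of interest in itself, and it can be freed from the local functional calculus. Recall that $\lambda_0$ lies outside the {\it local spectrum} $\sigma_S(x)$ when $(S-\lambda)f(\lambda)=x$ has an analytic solution near $\lambda_0$.

To treat both kinds of shift together, we define $r_3^+(S)$ for a unilateral shift by the same formula as before, put $r_2^-(S)=0$, and regard all terms of negative index as zero. For $x=\sum a_ne_n$, set
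$$R^-:=\limsup_{n\to+\infty}\Big|\frac{a_{-n}}{\beta_{-n}}\Big|^{\frac1n},\qquad R^+:=\liminf_{n\to+\infty}\Big|\frac{\beta_n}{a_n}\Big|^{\frac1n}.$$
The series $F(\lambda):=\sum a_n\lambda^n/\beta_n$ converges absolutely on $\Omega:=\{R^-<|\lambda|<R^+\}$. Let
$$A:=\{r_2^-(S)\leq|\lambda|\leq r_3^+(S)\}.$$
Parts $(a)$ and $(b)$ below contain theorem 4.7 of \cite{bourhim}, and part $(c)$ is its theorems 3.5 and 4.8. The recursion in the proof comes from that paper. What shortens the argument is the analytic continuation of a single coordinate.

\begin{thm}
Let $x=\sum a_ne_n$ be a non-zero vector of $\h$.
\begin{itemize}
\item[$(a)$] $A\cap\Omega\subset\sigma_S(x)$.
\item[$(b)$] If $R^-<r_2^-(S)\leq r_3^+(S)<R^+$, then $\sigma_S(x)=A$.
\item[$(c)$] If $r_2^-(S)=0$ and $a_n=0$ for all $n$ below some $n_0\in J$, then $\sigma_S(x)$ contains $\{|\lambda|\leq\min(R^+,r_3^+(S))\}$. It equals this disc if $r_3^+(S)<R^+$.
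\end{itemize}
\end{thm}

\begin{proof}
$(a)$ Suppose that $f(\lambda)=\sum y_n(\lambda)e_n$ is an analytic solution of $(S-\lambda)f(\lambda)=x$ on an open disc $D\subset\Omega$ centred at a point of $A$. In terms of $u_n:=\lambda^{n+1}y_n/\beta_n$, the equation reads
$$u_{n-1}-u_n=a_n\lambda^n/\beta_n.$$
For fixed $\lambda$ the coordinates $y_n$ are bounded. So $u_n\to0$ along a subsequence $n\to+\infty$ if $|\lambda|<r_3^+(S)$, and along a subsequence $n\to-\infty$ if $|\lambda|>r_2^-(S)$. Summation gives, respectively,
$$u_0=\sum_{n>0}a_n\lambda^n/\beta_n\qquad\mbox{and}\qquad u_0=-\sum_{n\leq0}a_n\lambda^n/\beta_n.$$
Each identity holds on a non-empty open part of $D$, hence on all of $D$. Thus $F$ vanishes on $D$, and so on $\Omega$. This forces $x=0$, a contradiction.

$(b)$ By $(a)$, $A\subset\sigma_S(x)$. Take any $s\in(R^-,r_2^-(S))$ and $t\in(r_3^+(S),R^+)$. Then $\beta_j\leq C(s^j+t^j)$ for all $j\in\Z$. Since $F$ converges absolutely at $s$ and $t$, the vectors
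$$x_k:=\sum_n a_n\frac{\beta_{n+k}}{\beta_n}e_{n+k}\qquad(k\in\Z)$$
satisfy $\|x_k\|\leq C'(s^k+t^k)$. Also $x_0=x$ and $Sx_k=x_{k+1}$. Therefore
$$-\sum_{k\geq0}\lambda^{-k-1}x_k\quad(|\lambda|>t)\qquad\mbox{and}\qquad\sum_{k<0}\lambda^{-k-1}x_k\quad(|\lambda|<s)$$
are analytic solutions of $(S-\lambda)f(\lambda)=x$. Hence $\sigma_S(x)\subset A$.

$(c)$ Here $R^-=0$. As $\sigma_S(x)$ is closed, the inclusion follows from $(a)$ once we know that $0\in\sigma_S(x)$. A solution $\sum_{k\geq1}\lambda^{k-1}v_k$ near $0$ would give $x=S^kv_k$ and $\|v_k\|\leq M^k$ for some $M$ and all $k\geq1$. Choose $j$ with $a_j\neq0$. For a unilateral shift, $x=S^kv_k$ is impossible when $k>j$. For a bilateral shift it gives $|a_j|\leq M^k\beta_j/\beta_{j-k}$, whence $r_2^-(S)\geq1/M$, contrary to the hypothesis.

If $r_3^+(S)<t<R^+$, then $\beta_j\leq Ct^j$ for $j\geq n_0$. So $\|x_k\|\leq C't^k$ for $k\geq0$, and the first series in $(b)$ shows that $\sigma_S(x)\subset\{|\lambda|\leq t\}$. Let $t$ decrease to $r_3^+(S)$.
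\end{proof}

We close with two comments on the proof of the main theorem.

$(a)$ Power regularity, an ingredient of the original proof, is now a by-product. Let $T$ be a Banach space operator with property $(\beta)$, and suppose that $T^nx\neq0$ for all $n$. By lemma \ref{three}, the sequence $(\|T^nx\|)_{n\geq0}$ is admissible. By lemma \ref{seq}, $(\|T^{n+k}x\|/\|T^kx\|)^{1/n}$ converges as $n\to+\infty$, uniformly in $k\geq0$, to a limit independent of $k$. The case $k=0$ is the result quoted in \cite{bourhim} from \cite{AA}.

$(b)$ Admissibility of $(\beta_n)_{n\in\Z}$ is in fact equivalent to the conclusion of theorem \ref{bil}. Assume (\ref{minus}) and (\ref{plus}). Given $0<s<t$, choose $\rho\in(s,t)$ different from $q(S)$ and $r(S)$, and let $l\leq m\leq n$. We have $\beta_m\leq C\rho^{m-l}\beta_l$ if $\rho>r(S)$, or if $\rho>q(S)$ and $m<0$. In the remaining cases $\beta_m\leq C\rho^{m-n}\beta_n$. Either bound implies (\ref{star}).

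\end{document}
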